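# Minimum height and minimum area of planar straight-line drawings are hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that minimizing the height of a planar straight-line grid drawing is NP-complete, even for triangulations. This settles an open problem in graph drawing. We also prove that neither the minimum height nor the minimum area can be approximated within any constant factor unless P = NP. Under the Exponential Time Hypothesis, neither can be approximated within $n^{\gamma/\log\log n}$, for some constant $\gamma>0$. The step from height to area adapts an idea that Evans et al. used for rectilinear polygons.

## 1. Introduction

A *drawing* is a planar straight-line drawing. A *grid drawing* has integer vertex coordinates. Its *width* and *height* are the numbers of grid columns and grid rows in its bounding box, and its *area* is their product. For a planar graph $G$, let $h(G)$ and $A(G)$ be the minimum height and the minimum area of a grid drawing of $G$. No embedding is prescribed.

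### Previous results

Every $n$-vertex planar graph has a grid drawing of width and height $O(n)$ [14, 23].

**Height.** Deciding whether $h(G)\le h$ is fixed-parameter tractable in $h$ [8]. The height can be minimized efficiently for trees [21] and approximated within a factor 2 for maximal outerplanar graphs [6]. The variant in which every edge must join adjacent rows is NP-hard [17]. NP-hardness of the problem itself is stated as open by Biedl and Demontigny [6] and by Biedl, Chambers, Eppstein, de Mesmay and Ophelders [5]. The latter write that it is "strongly believed" but that they know of no proof.

**Area.** Krug and Wagner [20] proved that minimizing the area is NP-hard, and Biedl [3] proved this for outerplanar graphs. To our knowledge, even a polynomial-time approximation scheme had not been ruled out. The inapproximability results of [1] concern a different problem, the compaction of non-planar orthogonal drawings.

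Biedl and Demontigny [6] ask whether the height or the area can be approximated on more general classes of planar graphs.

### New results

**Theorem 1.** Given a planar graph $G$ and an integer $h$, it is NP-complete to decide whether $h(G)\le h$. This holds even for triangulations.

**Theorem 2.** Each of the following holds for $h(G)$ on $n$-vertex triangulations, and for $A(G)$ on connected $n$-vertex planar graphs.

1. Unless P = NP, no polynomial-time algorithm approximates it within a constant factor.
2. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\operatorname{polylog} n})$, no polynomial-time algorithm approximates it within $2^{(\log n)^{1-\varepsilon}}$, for any fixed $0<\varepsilon<1$.
3. There is a constant $\gamma>0$ such that, unless the Exponential Time Hypothesis (ETH) fails, no polynomial-time algorithm approximates it within $n^{\gamma/\log\log n}$.

These bounds apply even to algorithms that only estimate the optimal value.

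### Method and credit

Evans, Fleszar, Kindermann, Saeedi, Shin and Wolff [11] proved that finding a smallest rectilinear polygon with a given angle sequence is NP-hard. Our boxes resemble the snails in their proof, and our step from height to area adapts their use of ladders.

* **Snails.** A piece that winds around itself many times behaves like a box of prescribed size. When the boxes dwarf the connectors between them, the drawing problem becomes a coarse question about how boxes stack.
* **Ladders.** A piece that is long in every drawing pins down the shape of the bounding box. This turns a question about side lengths into one about area.

In [11], the stacking is governed by 3-Partition. Here it is governed by topology. In a yes-instance all boxes fit side by side, while in a no-instance some box must lie above another. This gives a constant gap, which we amplify by using the whole construction as the box for the next round. For the area we must also keep the width of yes-instances polynomially bounded in each round, which requires a separate reduction (Section 5).

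Several other ingredients have precedents.

* Our snails are the nested triangles of [7]. See [10] for another use of many nested subunits.
* Lines through a triangulation are related to paths in its dual in [22].
* Amplification by self-substitution is used for longest paths and cycles in [2, 19].
* Frati [13] proved that $K_{2,M}$ forces a side of length $\Omega(M)$, and multiplied this with a height bound to obtain area lower bounds. Our ladder follows that idea.
* The gadget in Section 5.2 is the dual of Tutte's fragment [25].

## 2. Tools

The *span* of a drawing, or of an edge, is the difference between its largest and smallest $y$-coordinates. Write $\sigma(G)=h(G)-1$ for the minimum span of a grid drawing of $G$. Let $\Delta(X,H)$ be the closed triangle with corners $(0,0)$, $(-X,H)$ and $(X,H)$.

A *triangulation* is a simple maximal planar graph. By Whitney's theorem, its embedding in the sphere is unique up to reflection. A *plane triangulation* also has a specified outer face. A *forest colouring* of a graph is a 2-colouring of its vertices with no monochromatic cycle.

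We use two published results.

**Fact A** ([16], from [15, 24]). It is NP-complete to decide whether a triangulation has a forest colouring.

**Fact B** (Floater [12]). Place the outer vertices of a plane triangulation at three non-collinear points. For each inner vertex $v$, choose positive weights $\lambda_{vw}$ on its neighbours that sum to 1. They need not be symmetric. Then the equations $\operatorname{pos}(v)=\sum_w\lambda_{vw}\operatorname{pos}(w)$ have a unique solution, and this solution is a drawing.

The following observation is the source of the gap in both reductions.

**Lemma 3.** Let $s$ be a positive integer, and consider a grid drawing of span less than $2s$. Its vertices can be 2-coloured so that no monochromatic cycle encloses a subgraph drawn with span at least $s$.

*Proof.* Translate the drawing so that all $y$-coordinates lie in $\{0,\dots,2s-1\}$. Colour each vertex according to whether $y<s$. A monochromatic cycle has span at most $s-1$, and so does everything inside it. ∎

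### Labellings

A *labelling of range $L>0$* of a plane triangulation is a function $y$ from its vertices to the integers such that:

* two outer vertices, the *poles*, have labels $0$ and $L$;
* every other vertex has a neighbour with a strictly larger label and a neighbour with a strictly smaller label.

Following increasing and decreasing paths shows that all other labels lie strictly between $0$ and $L$. The next lemma is a version of a known result on prescribed $y$-coordinates [9].

**Lemma 4.** Every labelling gives the $y$-coordinates of a drawing with rational $x$-coordinates, in which the poles have $x=0$ and the third outer vertex has $x=1$. In particular, a triangulation with a labelling of range $L$ has $\sigma\le L$.

*Proof.* The label of an inner vertex lies strictly between the smallest and largest labels of its neighbours. It is therefore a convex combination of the labels of all its neighbours, with positive rational weights. Apply Fact B with these weights. The solution is rational, and by uniqueness its $y$-coordinates are the labels. Scaling the $x$-coordinates gives a grid drawing. ∎

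To *insert* a plane triangulation $P$ into a triangular face $w_1w_2w_3$, put $P$ inside the face and name its outer vertices $w'_1,w'_2,w'_3$ in the same cyclic order. Then add the six edges $w_iw'_j$ with $i\ne j$. The two triangles now form an octahedron, so all new faces are triangles.

**Lemma 5.** Suppose that $P$ has a labelling of range $L$, and that it is inserted into a face whose corners carry labels with $y(w_1)-y(w_2)\ge L+2$. Then the vertices of $P$ can be labelled so that each has a neighbour with a larger label and a neighbour with a smaller label.

*Proof.* Replacing the labelling $y$ of $P$ by $L-y$ exchanges its poles, so we may choose which pole is low. If $w'_1$ is a pole, make it the low pole. Otherwise make $w'_3$ low and $w'_2$ high. In both cases the low pole is adjacent to $w_2$ and the high pole is adjacent to $w_1$. Now add $y(w_2)+1$ to all labels of $P$. ∎

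### Snails

The *snail* $N_1$ is a triangle. The snail $N_k$ is a triangle with $N_{k-1}$ inserted into it.

**Lemma 6.**

1. $\sigma(N_k)\ge k-1$.
2. $N_k$ has a labelling of range $2k$.
3. $N_k$ has a grid drawing in $\Delta(2k,2k)$ with an outer vertex at the origin.

*Proof.* (1) The $k$ defining triangles are disjoint and concentric on the sphere. Whichever face is the outer one, some $r\ge k/2$ of them are nested in the plane. The innermost has span at least 1, and each further triangle adds at least 2. So the span is at least $2r-1\ge k-1$.

(2) Label the outer triangle $0,1,2k$ and apply Lemma 5 inductively.

(3) For $i=1,\dots,k$, draw the $i$-th triangle at $(0,k-i)$, $(-i,k+i)$, $(i,k+i)$. These triangles are homothetic about the interior point $(0,k)$. Join corresponding corners of consecutive triangles, which creates three trapezoids between them. Add one diagonal to each trapezoid, all in the same cyclic direction. ∎

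## 3. The reduction for height

**Proposition 7.** Given a triangulation $T$ with $N\ge4$ vertices and an integer $t\ge1$, put $k=tN+4$. In time $N^{O(t)}$ one can construct a triangulation $G$ such that:

* if $T$ has a forest colouring, then $h(G)\le 3(k-1)$;
* otherwise, $h(G)>2^t(k-1)$.

*Proof.* Fix an outer face of $T$, and put $U_0=N_k$. Obtain $U_j$ from $T$ by inserting a copy of $U_{j-1}$ into every inner face. Obtain $G$ from two copies of $U_t$ by identifying their outer triangles, corresponding vertex with corresponding vertex. Then $G$ is a triangulation with at most $6k(3N)^t$ vertices.

*Suppose that $T$ has no forest colouring.* We show by induction that every grid drawing of $U_j$ with its specified outer face has span at least $2^j(k-1)$. For $j=0$ this is Lemma 6(1).

Let $j\ge1$ and $s=2^{j-1}(k-1)$. By uniqueness of the embedding, each copy of $U_{j-1}$ is drawn inside its face of $T$ and has its specified outer face. So each copy has span at least $s$. Every cycle of $T$ encloses an inner face of $T$, and hence encloses a copy. If the total span were less than $2s$, Lemma 3 would give a forest colouring of $T$. This completes the induction.

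In any drawing of $G$, one of the two copies of $U_t$ lies inside the common triangle. That copy has its specified outer face, so $\sigma(G)\ge2^t(k-1)$.

*Suppose that $T$ has a forest colouring*, in black and white. Every face has both colours, so it has exactly two bichromatic edges. Hence the number of bichromatic edges equals the number of faces, $2N-4$. The remaining $N-2$ edges form a spanning forest, which must have exactly two components. Thus each colour class induces a tree. Root each tree at a vertex of the outer face.

We show by induction that $U_j$ has a labelling of range $L_j=2k+jN$. For $j=0$ this is Lemma 6(2). For $j\ge1$, give a black vertex of depth $d$ the label $d$, and a white vertex of depth $d$ the label $L_j-d$.

A black depth and a white depth sum to at most $N-2$. So every white label exceeds every black label by at least $L_j-N+2=L_{j-1}+2$. Each non-root vertex of $T$ has a parent and a neighbour of the opposite colour. One of these has a larger label than the vertex, and the other has a smaller label. Since every face has both colours, Lemma 5 extends the labels to all inserted copies. This completes the induction.

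Use the same labelling on both copies of $U_t$. As the outer face of $G$, choose a face containing the edge between the poles. Lemma 4 gives $h(G)\le 2k+tN+1=3(k-1)$. ∎

The drawings supplied by Lemma 4 come with no useful bound on their width, so this reduction does not yet give a gap for the area.

## 4. The ladder

The *ladder* $L_M$ is the graph $K_{1,1,M}$. It consists of an edge $pq$ and $M$ further vertices, each adjacent to both $p$ and $q$. Up to the constant, the next lemma follows from Frati's theorem on $K_{2,M}$ [13]. We give a direct proof of the case we need.

**Lemma 8.** Every grid drawing of $L_M$ has width or height at least $M/26$.

*Proof.* Let $D$ be the Euclidean diameter of the drawing. No further vertex lies on the line $pq$, so some $r\ge M/2$ of them lie strictly on one side. Their triangles over $pq$ do not cross, so they are nested. Number these vertices $c_1,\dots,c_r$ so that $c_i$ is interior to the triangle $pqc_{i+1}$.

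For a vector $w$, let $\nu(w)$ be its component along the unit normal of $pq$ pointing to this side. Put $\delta_i=\nu(c_i-p)$. A lattice triangle has area at least $1/2$, so $1/D\le\delta_i\le D$.

By nesting, the *step* $d_i=c_{i+1}-c_i$ equals $\alpha(c_i-p)+\beta(c_i-q)$ for some $\alpha,\beta>0$. Hence $\nu(d_i)=(\alpha+\beta)\delta_i>0$ and $|d_i|\le(\alpha+\beta)D$. Therefore

$$\delta_i\,|d_i|\le D\,\nu(d_i).\tag{1}$$

Call a primitive integer vector $w$ *flat* if $0<\nu(w)|w|<1/4$. Two distinct flat vectors $w,w'$ are not parallel. If their lengths were within a factor 2 of each other, we would have

$$1\le|\det(w,w')|\le \nu(w)|w'|+\nu(w')|w|\le 2\nu(w)|w|+2\nu(w')|w'|<1.$$

So each interval $[2^j,2^{j+1})$ contains the length of at most one flat vector. It follows that $\sum_{w\text{ flat}}1/|w|\le2$.

*Steps in flat directions.* Suppose that $g\ge1$ steps are positive multiples of a flat vector $w$, and let $d_i$ be the last of them. By (1),

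$$(g-1)\,\nu(w)\le\delta_i\le D\,\nu(w)/|w|.$$

Since $|w|\le D$, this gives $g\le 2D/|w|$. Summing over $w$, there are at most $4D$ steps in flat directions.

*Other steps.* Any other step satisfies $\nu(d_i)|d_i|\ge1/4$. With (1), this gives $\nu(d_i)^2\ge\delta_i/(4D)$. Using $\delta_i\ge1/D$, we obtain

$$\delta_{i+1}\ \ge\ \delta_i+\tfrac12\sqrt{\delta_i/D}\ \ge\ \Big(\sqrt{\delta_i}+\frac1{5\sqrt D}\Big)^2 .$$

The sequence $\sqrt{\delta_i}$ is increasing and bounded by $\sqrt D$, so there are at most $5D$ such steps.

Thus $M/2-1\le 9D$. If $B$ is the larger of the width and the height, then $D\le\sqrt2\,(B-1)$. Hence $M\le26B$. ∎

## 5. A skeleton with polynomial coordinates

Let $\varphi$ be a 3-CNF formula. After adding unused variables or repeating clauses, we may assume that it has variables $z_1,\dots,z_m$ and clauses $C_1,\dots,C_m$, with $m\ge2$. We also assume that no clause contains both a variable and its negation.

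A *wedge of depth $s$* at a grid point $v$ is a closed triangle with corners

$$v,\qquad v+(\mu,\eta s),\qquad v+(\mu+1,\eta s),$$

where $\mu\in\mathbb Z$ and $\eta\in\{-1,1\}$. The wedges are the places where boxes will be drawn.

**Proposition 9.** In polynomial time one can construct from $\varphi$ a connected planar graph $S$, a root vertex $r$ of $S$, and positive multiples $H,X\le m^{O(1)}$ of 4, with the following properties.

**(a)** If $\varphi$ is unsatisfiable, then for every drawing of $S$ and every 2-colouring of $S$, some monochromatic cycle has a vertex strictly inside it.

**(b)** If $\varphi$ is satisfiable, then $S$ has a grid drawing with $r$ at the origin, together with a wedge of depth $3H/4$ at every vertex. The wedges are pairwise disjoint, and each meets the drawing only at its own vertex. The drawing and the wedges lie in $\Delta(X,H)$.

The rest of this section proves the proposition.

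### 5.1 The scaffold

We first define a graph $R$ in which some edges are *marked*. A later gadget will force the two ends of each marked edge to have different colours. A *marked path* consists of marked edges and has new internal vertices.

For $1\le i,j\le m$, define two literals $\lambda_{ij}^-$ and $\lambda_{ij}^+$. If $C_i$ contains a literal of $z_j$, both are equal to that literal. Otherwise they are $z_j$ and $\neg z_j$.

The graph $R$ has five kinds of parts.

* **Signals.** There is a vertex $s_{i,j}$ for $1\le i\le m$ and $0\le j\le m$.
* **Switches.** For each $(i,j,\pm)$ with $1\le i,j\le m$, there is a switch with literal $\lambda_{ij}^\pm$. It has its own five vertices $a,b,c,u,v$, an unmarked 4-cycle $uavc$, and marked edges $ab$ and $bc$.
* **Wires.** For each switch $(i,j,\pm)$, a marked path of length 6 joins $s_{i,j-1}$ to its vertex $u$. A marked path of length 7 joins $s_{i,j}$ to its vertex $v$.
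* **Links.** For each $j$, order the switches as $(1,j,-),(1,j,+),(2,j,-),\dots,(m,j,+)$. A marked path joins the vertex $c$ of each switch to the vertex $a$ of the next. It has length 2 if their literals are equal, and length 1 otherwise.
* **Frame.** For $i<m$, marked paths of length 2 join $s_{i,0}$ to $s_{i+1,0}$ and $s_{i,m}$ to $s_{i+1,m}$. A marked path of odd length $12m+5$ joins $s_{1,0}$ to $s_{1,m}$. Its second internal vertex is the root $r$.

The graph $R$ is connected, and every vertex is incident to a marked edge.

**Lemma 10.** Suppose that $R$ has a colouring $\chi$ with colours $0,1$ in which every marked edge is bichromatic and no switch 4-cycle is monochromatic. Then $\varphi$ is satisfiable.

*Proof.* The ends of a marked path have the same colour exactly when its length is even. By the frame, after possibly exchanging the colours, $\chi(s_{i,0})=0$ and $\chi(s_{i,m})=1$ for all $i$.

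In each switch, $\chi(a)=\chi(c)$. By the links, there is then a truth assignment under which, in every switch, $\chi(a)$ is the value of that switch's literal.

Fix $i$, and choose $j$ with $\chi(s_{i,j-1})=0$ and $\chi(s_{i,j})=1$. In both switches $(i,j,\pm)$, the wires give $\chi(u)=\chi(v)=0$. The 4-cycles are not monochromatic, so $\chi(a)=1$ in both. Hence $\lambda_{ij}^-$ and $\lambda_{ij}^+$ are both true. They are therefore not complementary, so they are a true literal of $C_i$. ∎

**Lemma 11.** In every drawing of $R$, every switch 4-cycle has a vertex strictly inside it.

*Proof.* Consider the switch $(i,j,\pm)$. Starting at $u$, go to $s_{i,j-1}$ and continue through switches $(i,j',+)$ with $j'<j$ to $s_{i,0}$. Follow the frame to $s_{i,m}$. Return through switches $(i,j',+)$ with $j'>j$ to $s_{i,j}$, and go to $v$.

This path is disjoint from the path $abc$. Both paths meet the 4-cycle only at their ends, and their ends alternate around it. So they lie on opposite sides of the cycle. Both have internal vertices. ∎

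A *slab* is a strip $\{(x,y):\ell\le x\le\ell+1\}$ with $\ell\in\mathbb Z$.

**Lemma 12.** If $\varphi$ is satisfiable, then $R$ has a drawing in $[5,12m+8]\times[0,8m+3]$ such that:

1. all coordinates are multiples of $1/210$;
2. every edge lies in a slab;
3. the ends of every marked edge differ by at least $0.9$ in their $x$-coordinates;
4. $r=(6,0)$, and every other vertex has $y>0$.

*Proof.* Fix a satisfying assignment. For each $i$, choose $j(i)$ such that $C_i$ contains a true literal of $z_{j(i)}$. Put $\chi_{i,j}=0$ for $j<j(i)$ and $\chi_{i,j}=1$ otherwise.

*Signals.* Place $s_{i,j}$ at $(12j+6+\chi_{i,j},\,8i)$.

*Switches.* For the switch $(i,j,\pm)$, put $Y=8i\pm2$. Put $\ell=12j+1$ if its literal is true, and $\ell=12j$ otherwise. Place

$$a=(\ell,Y-1),\qquad c=(\ell,Y+1),\qquad u=(x_u,Y),\qquad v=(x_v,Y).$$

Here $x_u\in\{\ell-1,\ell\}$ has the parity of $\chi_{i,j-1}$, and $x_v\in\{\ell,\ell+1\}$ has the parity of $1-\chi_{i,j}$.

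These two parities agree only when $j=j(i)$. In that case $x_u$ and $x_v$ are even while $\ell$ is odd. So $x_u$ and $x_v$ are never both equal to $\ell$. Place $b$ at $(\ell-0.9,Y)$ if $x_u=\ell-1$, and at $(\ell+0.9,Y)$ otherwise. The switch is now drawn without crossings inside $[x_u,x_v]\times[Y-1,Y+1]$.

*Links.* A link runs from height $Y+1$ to height $Y+3$, and its ends have $x\in\{12j,12j+1\}$. If the two literals are complementary, the ends have different $x$-coordinates and we draw the single edge. If the literals are equal, the ends have the same $x$-coordinate. We then put the middle vertex at height $Y+2$ and at the other of the two $x$-values.

*Wires.* The horizontal distance between the ends of a wire is 4 or 6 if its length is 6, and is 5 or 7 if its length is 7. Space its vertices equally in $y$, from $8i$ to $Y$. Starting at the signal, let each edge move one unit in $x$ towards the switch. There is one exception: if the length exceeds the horizontal distance, the third edge moves one unit back.

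The wire is strictly $y$-monotone. Apart from its ends, it lies in the open axis-parallel rectangle spanned by its ends.

*Frame.* Put the middle vertices of the short frame paths at $(5,8i+4)$ and $(12m+8,8i+4)$. Put the internal vertices of the long path at

$$(5,1),\ (6,0),\ (7,1),\ (8,1),\ \dots,\ (12m+8,1).$$

*Planarity.* The open rectangles of the wires are pairwise disjoint, and they avoid all switches and signals. The switches are pairwise disjoint. The links avoid each other and the signals, and they meet the switches only at their own ends.

A link lies in a slab $12j\le x\le12j+1$, at vertical distance at least 1 from every line $y=8i\pm2$. A wire can meet such a slab only within its last edge, which is at vertical distance at most $1/3$ from one of these lines. So wires and links are disjoint.

Everything except the frame lies in $[6,12m+7]\times[5,8m+3]$. The frame is drawn as a simple path that meets this rectangle only at the signals $s_{i,0}$ and $s_{i,m}$.

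Hence the drawing is planar. Properties 1–4 can be read off the coordinates. ∎

Up to subdivision of links, $R$ depends only on $m$. Applying Lemma 12 to any satisfiable formula with the same $m$ therefore shows that $R$ is planar for every $\varphi$.

### 5.2 A gadget for marked edges

Let $Q_0$ be the triangulation on the vertices $p,q,1,\dots,8$ with the sixteen faces

$$\begin{gathered}pq1,\ pq2,\ p23,\ q24,\ 234,\ p35,\ 356,\ 346,\\ q47,\ 467,\ q78,\ 678,\ 568,\ p15,\ 158,\ q18.\end{gathered}$$

Obtain the triangulation $Q$ by adding a new vertex in every face of $Q_0$, adjacent to the three corners of that face.

**Lemma 13.**

1. Suppose that $Q$ is drawn and 2-coloured so that no monochromatic cycle has a vertex strictly inside it. Then $p$ and $q$ have different colours.
2. $Q$ has a drawing with rational coordinates whose outer triangle has corners $p=(0,0)$, $q=(0,100)$ and $(1,3)$. In this drawing, every vertex is incident to an edge of span at least 94.

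*Proof.* (1) The embedding of $Q$ is unique. Each side of a cycle of $Q_0$ contains a face of $Q_0$, and hence a new vertex. So the colouring is a forest colouring of $Q_0$.

Suppose that $p$ and $q$ are both black. Then 1 and 2 are white. By the cycles $234$ and $p34q$, exactly one of 3 and 4 is black. By the cycles $158$ and $p58q$, exactly one of 5 and 8 is black. Each of the four cases gives a monochromatic cycle.

* If 3 and 5 are black, then $p35$ is black.
* If 4 and 8 are black, then $q468$ forces 6 to be white. So $356$ is white.
* If 3 and 8 are black, then $p368q$ and $q78$ force 6 and 7 to be white. So $467$ is white.
* If 4 and 5 are black, then $p564q$ and $q47$ force 6 and 7 to be white. So $678$ is white.

(2) Choose an outer face of $Q$ containing the edge $pq$. Give every new vertex the label 3, and label $Q_0$ as follows.

| vertex | $p$ | 2 | 5 | 4 | 8 | 3 | 6 | 1 | 7 | $q$ |
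|---|---|---|---|---|---|---|---|---|---|---|
| label | 0 | 1 | 1 | 2 | 2 | 97 | 98 | 99 | 99 | 100 |

Every face of $Q_0$ has a corner with label at most 2 and a corner with label at least 97. Labels increase along the paths $(p,2,4)$, $(p,5,8)$, $(3,6,7,q)$ and $(1,q)$. Hence this is a labelling of range 100, and every vertex has a neighbour whose label differs from its own by at least 94. Apply Lemma 4. ∎

**Definition of $S$.** For each marked edge of $R$, take a copy of $Q$ and identify its edge $pq$ with the marked edge. The resulting graph $S$ is connected and planar.

*Proof of Proposition 9(a).* Suppose that $S$ is drawn and 2-coloured so that no monochromatic cycle has a vertex strictly inside it. By Lemma 13(1), every marked edge is bichromatic. By Lemma 11, no switch 4-cycle is monochromatic. By Lemma 10, $\varphi$ is satisfiable. ∎

### 5.3 Room along the edges

Let $e$ be an edge of a grid drawing, with $y$-range $[y_0,y_1]$. If $y_1-y_0\ge2$, write the line through $e$ as $x=x_e(y)$, and define the *sleeve* of $e$ as the convex set

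$$\big\{(x,y):\ y_0\le y\le y_1,\ \ |x-x_e(y)|\le 2\min\{1,\ y-y_0,\ y_1-y\}\big\}.$$

If $y_1-y_0\le1$, the sleeve of $e$ is $e$ itself.

**Lemma 14.** Take a grid drawing of span at most $D$, where $D$ is a positive integer, and multiply all $x$-coordinates by $5D^2$. In the resulting drawing, the sleeves of two distinct edges meet only in a common endpoint of those edges, if at all.

*Proof.* On a grid row, consider the vertices and the points where non-horizontal edges cross the row. Before stretching, their $x$-coordinates are rationals with denominator at most $D$. After stretching, distinct such points are therefore at least 5 apart.

A sleeve that meets the row does so in an endpoint of its edge, in an interval of radius 2 about a crossing point, or in a horizontal edge joining two consecutive points. So the claim holds on every grid row.

Between two consecutive rows, the boundaries of all sleeves are linear. Two edges traversing this strip have the same left-to-right order on both rows, with at most one tie, which occurs at a common endpoint. The horizontal gap between their sleeves is thus nonnegative on both rows and positive on at least one. Hence it is positive throughout the open strip. ∎

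### 5.4 Proof of Proposition 9(b)

**Step 1: fold.** Take the drawing of $R$ from Lemma 12. Put $K=100(8m+3)$ and apply the map

$$(x,y)\ \mapsto\ \big(x,\ y+K\cdot\operatorname{dist}(x,2\mathbb Z)\big).$$

This map is a homeomorphism of the plane, and it is affine on each slab. Since every edge lies in a slab, the image is again a planar straight-line drawing.

All $y$-coordinates now lie in $[0,1.01K]$. Every marked edge has span at least $0.9K-0.01K=0.89K$. The root is still the only vertex with $y=0$. Multiply all coordinates by 210 to obtain a grid drawing.

**Step 2: add the gadgets.** Stretch this drawing as in Lemma 14. Consider a marked edge whose ends $p,q$ are drawn at $\mathbf p,\mathbf q$. Map the fixed drawing of $Q$ from Lemma 13(2) by

$$(x,y)\ \mapsto\ \mathbf p+\frac{y}{100}(\mathbf q-\mathbf p)+(x,0).$$

This affine map is invertible. It sends the third outer corner $(1,3)$ to a point at horizontal distance 1 from the edge and at vertical distance more than 1 from both ends. So the whole copy of $Q$ lies in the sleeve of the marked edge. By Lemma 14, we obtain a drawing of $S$.

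Let $\kappa$ be an absolute constant divisible by 100 and by all denominators in the fixed drawing of $Q$. Multiply all coordinates by $\kappa$, and translate $r$ to the origin. We obtain a grid drawing with $y$-coordinates in $[0,H]$, where

$$H=210\,\kappa\cdot101\,(8m+3).$$

Every vertex other than $r$ has $y\ge1$. Every vertex of $S$ lies in a copy of $Q$, so it is incident to an edge of span at least

$$\frac{0.94\cdot0.89}{1.01}\,H\ >\ 0.8H\ >\ \frac34H+1 .$$

**Step 3: add the wedges.** Stretch again as in Lemma 14, with $D=H$. For each vertex $v$, choose an incident edge $e$ of span greater than $3H/4+1$. Consider the grid row that crosses $e$ at vertical distance $3H/4$ from $v$.

On this row, choose a unit segment with integer ends that lies within horizontal distance 2 of $e$. Choose it strictly to the right of $e$ if $v$ is the lower end of $e$, and strictly to the left otherwise. This segment and $v$ span a wedge, which lies in the sleeve of $e$ and meets $e$ only at $v$.

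Two wedges in the same sleeve lie on opposite sides of its edge. Together with Lemma 14, this shows that the wedges are pairwise disjoint and meet the drawing only at their own vertices.

The scale factors above can be chosen to depend only on $m$, and they are polynomial in $m$. So we can compute from $m$ alone an integer $W\le m^{O(1)}$ that bounds all $|x|$-coordinates. Put $X=WH$. Every vertex and wedge corner other than the origin satisfies $1\le y\le H$ and $|x|\le W\le(X/H)\,y$. Hence everything lies in $\Delta(X,H)$. Neither $H$ nor $X$ depends on the satisfying assignment. ∎

## 6. The reduction for area

**Proposition 15.** Given $\varphi$ and an integer $t\ge1$, one can construct in time $m^{O(t)}$ a connected planar graph $G$ and an integer $B$ such that:

* if $\varphi$ is satisfiable, then $A(G)\le B$;
* otherwise, $A(G)\ge\frac1{624}\left(\frac32\right)^tB$.

*Proof.* Take $S,r,H,X$ from Proposition 9. For $0\le j\le t$, put

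$$k=3^tH,\qquad H_j=2k\,(4/3)^j,\qquad X_j=2k\,(2X)^j,\qquad M=X_t .$$

All these numbers are integers, and so is $X_j/H_j=(3X/2)^j$.

Let $G_0$ be the snail $N_k$, rooted at the vertex that Lemma 6(3) places at the origin. To obtain $G_{j+1}$, take $S$ and identify each of its vertices with the root of a separate copy of $G_j$. The root of $G_{j+1}$ is $r$. Finally, obtain $G$ by identifying the root of $G_t$ with the vertex $p$ of a ladder $L_M$.

The graph $G$ is connected and planar. It has $3k\,|V(S)|^t+M+1=m^{O(t)}$ vertices. Put

$$B=6MH_t=12Mk\,(4/3)^t.$$

*Suppose that $\varphi$ is unsatisfiable.* We claim that $\sigma(G_{j+1})\ge2\sigma(G_j)$. Otherwise, take a grid drawing of $G_{j+1}$ of smaller span, and colour it by Lemma 3 with $s=\sigma(G_j)$.

By Proposition 9(a), some monochromatic cycle of $S$ has a vertex $v$ of $S$ strictly inside it. The copy of $G_j$ attached at $v$ is connected and disjoint from this cycle, so the whole copy lies inside. The copy has span at least $s$, which contradicts the choice of the colouring. This proves the claim.

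By Lemma 6(1), it follows that $\sigma(G_t)\ge2^t(k-1)\ge2^tk/2$. Exchanging the coordinate axes shows that every grid drawing of $G$ has both height and width at least $2^tk/2$. By Lemma 8, one of the two is at least $M/26$. Therefore

$$A(G)\ \ge\ \frac{2^tMk}{52}\ =\ \frac1{624}\Big(\frac32\Big)^tB .$$

*Suppose that $\varphi$ is satisfiable.* We show by induction that $G_j$ has a grid drawing in $\Delta(X_j,H_j)$ with its root at the origin. For $j=0$ this is Lemma 6(3).

Assume the claim for some $j<t$, and take the drawing and wedges from Proposition 9(b). Multiply the $x$-coordinates by $2X_j$. Multiply the $y$-coordinates by

$$\frac{4H_j}{3H}=2\cdot4^{j+1}3^{t-j-1},$$

which is an integer. The triangle $\Delta(X,H)$ becomes $\Delta(X_{j+1},H_{j+1})$. The wedge at a vertex that is now at position $v$ has corners

$$v,\qquad v+(2\mu X_j,\ \eta H_j),\qquad v+\big((2\mu+2)X_j,\ \eta H_j\big).$$

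The affine map

$$(x,y)\ \mapsto\ v+\Big(x+(2\mu+1)\frac{X_j}{H_j}\,y,\ \ \eta y\Big)$$

has integer coefficients. It maps $\Delta(X_j,H_j)$ bijectively onto this scaled wedge, and it sends the origin to $v$. Use it to draw the copy of $G_j$ attached at $v$. The wedges are disjoint and meet the drawing of $S$ only at their own vertices. So the result is a grid drawing of $G_{j+1}$ in $\Delta(X_{j+1},H_{j+1})$. This completes the induction.

Draw the ladder below $G_t$, with $p=(0,0)$, $q=(0,-2)$ and its other vertices at $(1,-1),\dots,(M,-1)$. The drawing of $G$ has area at most

$$(2M+1)(H_t+3)\le 3M\cdot2H_t=B.\qquad∎$$

## 7. Proofs of the theorems

**Proof of Theorem 1.** NP-hardness follows from Fact A and Proposition 7 with $t=2$.

For membership in NP, we may assume $h=O(n)$, by [14, 23]. Consider a drawing of height at most $h$, and fix its $y$-coordinates in $\{1,\dots,h\}$. On each row, record the left-to-right order of the vertices on the row and the edges crossing it.

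These orders form a polynomial-size system of strict linear inequalities in the $x$-coordinates. Every solution is a planar drawing, because the orders determine which edges and vertices meet. The system is feasible, so it has a rational solution of polynomial bit length. After scaling, this solution is a grid drawing that can be checked in polynomial time. ∎

**Proof of Theorem 2.** Start from a 3-CNF formula with $m$ variables and $m$ clauses. For the height, apply Fact A and then Proposition 7. For the area, apply Proposition 15.

In both cases there is a constant $C\ge1$ such that the reduction takes time at most $m^{Ct}$ and produces a graph with $n\le m^{Ct}$ vertices. For all sufficiently large $t$, the gap between satisfiable and unsatisfiable formulas exceeds $2^{t/2}$. Thus an approximation within $2^{t/2}$ decides satisfiability. Logarithms below are to base 2.

1. For a constant factor, take $t$ to be a sufficiently large constant. The reduction then runs in polynomial time.

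2. Take $t=\lceil(\log m)^{1/\varepsilon}\rceil$. Then $\log n\le Ct^{1+\varepsilon}$, so $(\log n)^{1-\varepsilon}=O(t^{1-\varepsilon^2})$. This is less than $t/2$ for large $m$. We would obtain an algorithm for 3-SAT with running time $m^{O(t)}=2^{\operatorname{polylog} m}$.

3. Take $t=\lceil\sqrt m\,\rceil$. Then $\log n\le2Ct\log t$, so $\log n/\log\log n\le2Ct$ for large $m$. With $\gamma=1/(4C)$, we get $n^{\gamma/\log\log n}\le2^{t/2}$. We would obtain an algorithm for 3-SAT with running time $2^{O(\sqrt m\log m)}=2^{o(m)}$. By the sparsification lemma [18], this contradicts ETH. ∎

## 8. Concluding remarks

Flat visibility representations have the same minimum height as straight-line drawings [4], so our height results hold for them as well.

Lemma 3 uses the fact that a cycle stays within the $y$-range of its vertices, which fails when edges may bend. We therefore make no claim about polyline drawings, or about the homotopy height also discussed in [5]. We also leave open whether $h(G)$ or $A(G)$ can be approximated within $n^{o(1)}$.
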